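# A Short Proof of the Time Bound for the Lehmann-Rabin Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lynch, Saias and Segala proved that if some process of the Lehmann-Rabin Dining Philosophers algorithm is trying, then some process is in its critical region within time 13 with probability at least 1/8, and within expected time 63. A short, self-contained proof is given, for the same algorithm and the same adversaries. A counting argument finds a resource that nobody has claimed, and three coin flips near that resource then force progress. The constants improve to 9 and 51.

# 1 Introduction

The randomized Dining Philosophers algorithm of Lehmann and Rabin [4] takes a few lines to state, but its proofs are much longer. The difficulty is that the scheduler sees each coin as soon as it is flipped, and may run one process many times while its neighbor stands still.

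Lehmann and Rabin [4], and later Pnueli and Zuck [8], showed that progress occurs with probability 1. Lynch, Saias and Segala [6] obtained a time bound independent of the size of the ring. They introduced statements $U \xrightarrow[p]{t} U'$, proved a theorem for composing them, and derived
$$\mathcal T \xrightarrow[1/8]{13} \mathcal C,$$
where $\mathcal T$ and $\mathcal C$ are the sets of states in which some process is trying and critical, respectively. Their derivation has five phases and takes fifteen lemmas and propositions, most of them case analyses of the states of adjacent processes.

In this paper we replace the three middle phases, which take twelve of those fifteen statements, by two short lemmas. Say that a process *claims* the resource selected by its coin until it puts that resource down. The first lemma counts claims, and so finds an unclaimed resource $r$ next to a trying process $i$. The second says that progress follows if the two users of $r$ next flip away from $r$, and the other neighbor of $i$ next flips away from $i$. Both uses of these flips rest on one observation: a process that flips away from a resource must test that resource before it can claim it. We condition on the coins only once, and never enumerate joint states of neighbors.

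For comparison, the accounts of Segala [9] and Lynch [5] follow the phases of [6]. McIver [7] derives an expected time bound using quantitative program logic, in a formulation of her own; we do not compare constants with it. Duflot, Fribourg and Picaronny [2] analyze a modified algorithm without fairness, and Amadio [1] treats a related family of systems as a case study in probabilistic termination.

Several of our ingredients are borrowed. The model, the arrows, the composability theorem with the idea of its proof, and the easy first and last phases come from [6]. So does the device of having neighbors flip away from a process (see Lemma A.9 there). The importance of a resource that neither neighbor has selected is already visible in the good configurations of [4, 8, 6] and in the anti-bonds of [2]. Our contribution is the way of finding such a resource and the direct argument from there to progress. No earlier result about the algorithm is assumed.

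Section 2 describes the model. Section 3 proves the rules for combining time bounds, and Section 4 the one fact about coins that we need. Section 5 gives the algorithm. Section 6 states the theorem and reduces it to three arrows, and Section 7 concludes. The appendix proves the three arrows.

# 2 The Model

We use the model of [6]. A *probabilistic automaton* has states, start states and steps. A step consists of a state, an action, and a discrete distribution on the next state. Each state records the current time. Time changes only in time-passage steps, which are not probabilistic and change nothing else.

An *adversary* $\mathcal A$ maps each finite execution fragment to a step enabled in its last state, or to nothing. It thus knows the whole past, including past coin flips. A state $s$ and an adversary $\mathcal A$ determine a random execution from $s$. The probability that this execution begins with a given finite fragment obeying $\mathcal A$ is the product of the probabilities of that fragment's transitions. We call such a fragment a *history* if the product is positive. There are countably many histories.

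For a finite fragment $\alpha$, define $\mathcal A_\alpha(\beta)=\mathcal A(\alpha\frown\beta)$ if $\beta$ starts in the last state of $\alpha$, and $\mathcal A_\alpha(\beta)=\mathcal A(\beta)$ otherwise. The product formula gives the *restart property*: conditional on a history $\alpha$, the rest of the execution is distributed as the execution under $\mathcal A_\alpha$ from the last state of $\alpha$.

**Definition 2.1** A set of adversaries is *execution closed* if, for each member $\mathcal A$ and each finite fragment $\alpha$, some member agrees with $\mathcal A_\alpha$ on all fragments that start in the last state of $\alpha$. ∎

# 3 The Proof Method

Fix an execution closed set of adversaries.

**Definition 3.1** We write $U\xrightarrow[p]{t}U'$ if, from every state of $U$ and under every adversary in the set, $U'$ is reached within time $t$ with probability at least $p$. ∎

The composability theorem is proved in outline in [6, Theorem 3.4]. Here is the full argument.

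**Theorem 3.2** *If $U\xrightarrow[p_1]{t_1}U'$ and $U'\xrightarrow[p_2]{t_2}U''$, then $U\xrightarrow[p_1p_2]{t_1+t_2}U''$.*

**Proof.** Start in $U$, and consider the histories of duration at most $t_1$ that end at their first visit to $U'$. They define disjoint events of total probability at least $p_1$. Given any one of them, the restart property and execution closure show that $U''$ is reached within further time $t_2$ with probability at least $p_2$. Sum over these histories. ∎

**Proposition 3.3** *Suppose that time is unbounded in every execution, that every step from $U$ leads into $U\cup U'$, and that $U\xrightarrow[p]{t}U'$ with $t,p>0$. Then the expected time from $U$ to $U'$ is at most $t/p$.*

**Proof.** Let $\tau$ be the time needed to reach $U'$, and let $x\ge0$. Partition the event $\tau>x$ according to the longest history $\alpha$ of duration at most $x$. Being longest is a property of $\alpha$ alone: it means that the adversary answers $\alpha$ by letting time pass beyond $x$. Each such $\alpha$ ends in $U$, so the restart property gives $\Pr[\tau>x+t]\le(1-p)\Pr[\tau>x]$. Hence $E[\tau]\le t\sum_{k\ge0}\Pr[\tau>kt]\le t/p$. ∎

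# 4 Independence

Suppose that the only probabilistic steps are fair flips, each made by one process, with outcomes left and right. The adversary may decide whether a process ever flips again, so we count a flip that never occurs as having the outcome we want. The next lemma is a case of [6, Proposition 4.2]. We prove it by the standard device of drawing the coins in advance.

**Lemma 4.1** *Fix a history, $k$ distinct processes, and a direction for each of them. Conditional on the history, with probability at least $2^{-k}$, each of these processes either never flips again or obtains its direction at its next flip.*

**Proof.** Give each process an infinite tape of independent fair bits, hidden from the adversary, and let each flip read the next bit of its tape. A history with $m$ flips occurs exactly when $m$ specified bits have specified values, so the execution has the correct distribution. The first unread bits of the $k$ processes are independent of those $m$ bits, and have the required values with probability $2^{-k}$. ∎

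# 5 The Lehmann-Rabin Algorithm

There are $n\ge2$ processes and $n$ resources, alternating around a ring. Initially every resource is free and every process is in $R$. Each row of Figure 1 is one atomic step.

| State | Action | Effect | Next state |
|---|---|---|---|
| $R$ | try | none | $F$ |
| $F$ | flip | choose the left or right resource as *first*, each with probability 1/2; the other is *second* | $W$ |
| $W$ | wait | take the first resource if it is free | $S$ on success, $W$ on failure |
| $S$ | test | take the second resource if it is free | $P$ on success, $D$ on failure |
| $D$ | drop | release the first resource | $F$ |
| $P$ | crit | none | $C$ |
| $C$ | exit | none | $E_F$ |
| $E_F$ | dropf | release one resource, chosen by the adversary | $E_S$ |
| $E_S$ | drops | release the other resource | $E_R$ |
| $E_R$ | rem | none | $R$ |

Figure 1: The steps of one process.

A process is *trying* in $F,W,S,D,P$ and *critical* in $C$. It holds its first resource in $S$ and $D$, both resources in $P,C,E_F$, one resource in $E_S$, and nothing otherwise. A process takes only free resources and releases only resources that it holds. By induction, therefore, in a reachable state each resource has at most one holder, and is free exactly when it has none.

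As in [6], we consider the set *Unit-Time* of adversaries that continue every finite fragment so that, in every resulting execution:

1. time grows without bound;
2. whenever a process is outside $R$ and $C$, it takes a step within time 1.

This set is execution closed, because the continuations produced by $\mathcal A_\alpha$ are continuations produced by $\mathcal A$.

# 6 Overview of the Proof

## 6.1 Notation

We use four sets of reachable states.

- $\mathcal T$: some process is trying.
- $\mathcal C$: some process is in $C$.
- $\mathcal P$: some process is in $P$ or $C$.
- $\mathcal Q$: some process is trying, and no process is in $P,C,E_F$ or $E_S$.

An execution can leave $\mathcal Q$ only through a successful test, which leads into $\mathcal P$. While it stays in $\mathcal Q$, all tests fail and each trying process follows the cycle
$$F\to W\to S\to D\to F.$$

A process in $W$, $S$ or $D$ *claims* its first resource. A claim thus begins with a flip and ends with the following drop. In $\mathcal Q$, a process can hold only the resource it claims, so an unclaimed resource is free.

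An *opening* is a pair $(i,r)$, where $i$ is a process in $F$, $W$ or $S$, and $r$ is an unclaimed resource adjacent to $i$. A state of $\mathcal Q$ is *open* if it has an opening.

## 6.2 Proof Sketch

**Theorem 6.1** *For every $n\ge2$, under Unit-Time,*
$$\mathcal T\xrightarrow[1/8]{9}\mathcal C,$$
*and the expected time from any state of $\mathcal T$ to $\mathcal C$ is at most 51.*

**Proof.** The appendix establishes
$$\mathcal T\xrightarrow[1]{2}\mathcal Q\cup\mathcal P \qquad\text{(Proposition A.1)},$$
$$\mathcal Q\cup\mathcal P\xrightarrow[1/8]{6}\mathcal P \qquad\text{(Proposition A.4)},$$
$$\mathcal P\xrightarrow[1]{1}\mathcal C \qquad\text{(Proposition A.1)}.$$
Theorem 3.2 gives the first assertion. By Proposition 3.3, the expected time from $\mathcal Q$ to $\mathcal P$ is at most 48. Restarting at the end of each phase gives the total $2+48+1=51$. ∎

Only the middle arrow needs work. Lemma A.2 shows that an open state appears within time 3, whatever the coins do. Lemma A.3 shows that three suitable flips after that state give progress by time 6, whatever the adversary does.

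# 7 Concluding Remarks

Theorem 6.1 contains the bounds 13 and 63 of [6]. We do not claim that its constants are optimal.

The proof uses the ring in two ways. A set of $k$ processes with $0<k<n$ is adjacent to more than $k$ resources, and each resource has only two users. Some assumption of this kind is needed: Herescu and Palamidessi [3] show that the processes of a ring can be starved with positive probability once one of its resources has a third user.

# Appendix

## A The Detailed Proof

Time is measured from the start of the execution under consideration.

**Proposition A.1** $\mathcal T\xrightarrow[1]{2}\mathcal Q\cup\mathcal P$ *and* $\mathcal P\xrightarrow[1]{1}\mathcal C$.

**Proof.** Start in $\mathcal T$, and suppose that $\mathcal P$ is not reached by time 2. Then the trying processes remain trying, no process enters $E_F$, and those in $E_F$ or $E_S$ reach $E_R$ within two steps each. So $\mathcal Q$ is reached by time 2. For the second arrow, a process in $P$ enters $C$ at its next step. ∎

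Call an execution *stalled* if it starts in $\mathcal Q$ and all its states through time 6 are in $\mathcal Q$.

**Lemma A.2** *A stalled execution contains an open state. The first such state occurs either*

(a) *by time 1, or*

(b) *by time 3, with no flip and no failed wait before it.*

**Proof.** It suffices to find any open state satisfying (a) or (b).

Suppose that initially some unclaimed resource $r$ is adjacent to a trying process. That process is already in $F$, $W$ or $S$, or else moves from $D$ to $F$ by time 1. Take the first state in which either user of $r$ is in $F$, $W$ or $S$. Neither user has yet flipped in this execution, so $r$ is still unclaimed. This gives (a).

Otherwise, every resource adjacent to a trying process is initially claimed. Let $k\ge1$ processes be trying. There are at most $k$ claims, and if $k<n$ these processes are adjacent to at least $k+1$ resources. So $k=n$, every process has a claim, and every resource has exactly one claimant. Until the first drop, no process is in $F$, so nobody flips. No wait fails either, since no resource has a second claimant. Each process needs at most three steps to drop, so the first drop occurs by time 3. It leaves a process in $F$ next to an unclaimed resource. This gives (b). ∎

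Let $s$ be the first open state of an execution, and let $(i,r)$ be an opening in $s$. Write $\ell$ for the other resource of $i$. Let $j$ and $h$ be the processes with which $i$ shares $r$ and $\ell$, respectively:
$$h\quad[\ell]\quad i\quad[r]\quad j .$$
If $n=2$, then $h=j$. Say that the coins are *favorable* if the following hold for those flips that occur:

- the first flips of $i$ and of $j$ after $s$ point away from $r$;
- if $n\ge3$, the first flip of $h$ after $s$ points away from $\ell$.

**Lemma A.3** *An execution with favorable coins is not stalled.*

**Proof.** Suppose that it is stalled, and consider the part from $s$ through time 6. We use the following observation.

> (∗) If the first flip of a process after $s$ points away from its resource $x$, then the process makes no new claim on $x$ until it has tested $x$ and found it held by its neighbor.

Indeed, a new claim on $x$ requires a further flip. Between the two flips the process tests its second resource, which is $x$, and all tests fail.

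*Neither $i$ nor $j$ is in $S$ through time 5.* By (∗), neither can be the first to claim $r$, so $r$ stays unclaimed and free. If either were in $S$ by time 5, it would test $r$ by time 6 and succeed.

Since $i$ is not in $D$ in state $s$, it therefore stays in $F$ or $W$, holding nothing, through time 5. As $s$ occurs by time 3, process $i$ is in $W$ by time 4. It is waiting for $\ell$, because $r$ is unclaimed.

*If $h$ claims $\ell$ in $s$, it drops $\ell$ by time 4.* No wait of $h$ for $\ell$ fails from $s$ through time 5, because $i$ holds nothing. So $h$ needs at most three steps: wait, test and drop. In case (a) of Lemma A.2, count these steps from $s$, which occurs by time 1. In case (b), $h$ has had its claim since time 0 and no wait failed before $s$, so count them from time 0.

*Process $h$ does not take $\ell$ under a new claim through time 5.* If $n\ge3$, then by (∗) it makes no new claim on $\ell$, because $i$ holds nothing. If $n=2$, taking $\ell$ would put $h=j$ in $S$, which we have excluded.

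So by time 4 we reach a state in which $i$ is waiting for $\ell$, and $\ell$ is free and stays free through time 5. The next step of $i$ comes by time 5 and puts it in $S$. This is a contradiction. ∎

**Proposition A.4** $\mathcal Q\cup\mathcal P\xrightarrow[1/8]{6}\mathcal P$.

**Proof.** We may assume that we start in $\mathcal Q$. An execution that does not reach $\mathcal P$ by time 6 is then stalled, and by Lemma A.2 it has a first open state. For each history $\alpha$ that ends at its first open state, fix an opening in that state. These histories define disjoint events. Conditional on $\alpha$, the coins are favorable with probability at least $1/8$ by Lemma 4.1, and in that case the execution is not stalled by Lemma A.3. Therefore
$$\Pr[\text{stalled}]=\sum_\alpha\Pr[\alpha]\,\Pr[\text{stalled}\mid\alpha]\le\frac78 .\qquad∎$$
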